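\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\sss}{\subsubsection{}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\wt}{wt}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
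\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\coind}{\mathrm{coind}}
\newcommand{\Frob}{\mathrm{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tG}{\widetilde{G}}

\title[Categorical traces via highest weights]{Categorical traces for algebraic groups via highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar, Dhillon and Riche have computed the categorical traces of the identity and of the Frobenius morphism on the $\infty$-category of representations of an algebraic group $H$ in positive characteristic. The difficult step, which they quote from Fargues--Scholze, is that representations generate the coherent sheaves on the adjoint quotient $H/H$. In this paper we prove both computations, this step included, by a short induction on highest weights. The argument uses no vanishing theorem for line bundles, no good filtrations and no geometry of Schubert varieties. It also shows that the trace of Frobenius is $\Rep(H^\Frob)$ for every connected $H$, without the assumption that simple $H^\Frob$-modules extend to $H$.
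\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Traces on \texorpdfstring{$\infty$}{infinity}-categories of representations}

\sss
Let $k$ be an algebraically closed field. By an \emph{algebraic group} we mean a smooth affine $k$-group scheme of finite type. For such a group $H$, let $\Rep(H)$ be the Ind-completion of the bounded derived $\infty$-category of finite-dimensional $H$-modules. An endomorphism $\varphi$ of $H$ has a categorical trace
\[
\Tr(\Rep(H),\varphi) = \Rep(H) \otimes_{\Rep(H) \otimes_k \Rep(H)} {}^{\varphi}\Rep(H),
\]
where ${}^{\varphi}\Rep(H)$ is the regular bimodule with its left action twisted by $\varphi^*$. Insertion of the second factor defines a functor $[-]_\varphi : \Rep(H) \to \Tr(\Rep(H),\varphi)$.

Write $H/_\varphi H$ for the quotient stack of $H$ by the action $g \cdot x = \varphi(g)xg^{-1}$, and omit $\varphi$ when it is the identity. In characteristic $0$ the trace is the $\infty$-category of quasi-coherent sheaves on $H/_\varphi H$, by work of Ben-Zvi--Francis--Nadler~\cite{bfn}.

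\sss
In positive characteristic the problem was taken up by Achar--Dhillon--Riche~\cite{adr}. Consider the following condition.
\begin{equation}
\label{eqn:hyp}
\parbox{0.8\textwidth}{The identity component $H^\circ$ is reductive, and the finite groups $H/H^\circ$ and $\pi_1(H^\circ)_{\mathrm{tors}}$ have orders invertible in $k$.}
\tag{$*$}
\end{equation}
Here $\pi_1$ is the quotient of the cocharacter lattice by the coroot lattice. Our subject is the following theorem.

\begin{Thm}
\label{thm:main}
Let $H$ be an algebraic group over $k$.
\begin{enumerate}
\item
\label{it:main-id}
If $H$ satisfies~\eqref{eqn:hyp}, there is an equivalence
\[
\Tr(\Rep(H),\id) \simeq \IndCoh(H/H)
\]
which takes $[-]_{\id}$ to pullback along $H/H \to \BB H$.
\item
\label{it:main-Frob}
Suppose that $k$ is an algebraic closure of a finite field $k_\circ$, and that $H$ is connected and defined over $k_\circ$, with Frobenius endomorphism $\Frob$. There is an equivalence
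\[
\Tr(\Rep(H),\Frob) \simeq \Rep(H^\Frob)
\]
which takes $[-]_\Frob$ to restriction, and the restrictions of finite-dimensional $H$-modules generate $\Rep(H^\Frob)$.
\end{enumerate}
\end{Thm}

This contains the two computations announced in the abstract of~\cite{adr} and proved in~\cite[\S 4.5]{adr}. Part~\eqref{it:main-id} has the same hypotheses as there. In the setting of~\eqref{it:main-Frob}, the trace is identified in~\cite{adr} with the subcategory generated by restrictions, and with all of $\Rep(H^\Frob)$ provided that the simple $H^\Frob$-modules extend to $H$. We do not need this proviso.

\subsection{Generation by free sheaves}

\sss
For formal reasons, the trace of $\varphi$ is the subcategory of $\IndCoh(H/_\varphi H)$ generated by the \emph{free sheaves} $\OO_H \otimes V$, where $V$ is a finite-dimensional $H$-module. The substance of Theorem~\ref{thm:main} is therefore the next statement.

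\begin{Thm}
\label{thm:generation}
If $H$ satisfies~\eqref{eqn:hyp}, then for every endomorphism $\varphi$ the free sheaves generate $\Coh(H/_\varphi H)$ under shifts, cones and retracts.
\end{Thm}

\sss
For $\varphi=\id$ this is a result of Fargues--Scholze~\cite[Proposition~VIII.5.11]{fs}, which~\cite{adr} quotes. The approach of~\cite{fs} is to reduce to the skyscraper sheaf at the identity, to restrict the equivariance to a Borel subgroup $B$ by means of Kempf's vanishing theorem, and to argue along the closures of the Bruhat cells.\footnote{This outline is from memory, and no proof below depends on it. Accordingly, our comparison with~\cite{fs} concerns the ingredients of the two proofs and not their length.} The related generation statement for $B \backslash G/B$, with $G$ simply connected, also follows from the exceptional collections of Samokhin--van der Kallen~\cite{svdk} and a theorem of Elagin~\cite{elagin}; see~\cite[\S 4.3]{adr}. Those collections rest on the theory of $B$-modules of Mathieu, Polo and van der Kallen.

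\sss
Our proof imitates the usual proof that the characters of a connected reductive group $G$ span the Weyl group invariants, in which one subtracts the leading term and repeats. We measure an object $F$ of $\Coh(G/G)$ by the weights of its fiber at the identity. If $\lambda$ is a dominant weight of maximal length among these, and $P$ is the parabolic subgroup attached to $\lambda$, adjunction along $\pi : P/P \to G/G$ provides two maps
\[
F \to \pi_* E, \qquad \OO_G \otimes V \to \pi_*(\OO_P \otimes k_\lambda).
\]
Here $E$ is the leading term of $\pi^*F$, and $V$ has highest weight $\lambda$. In both cones the Weyl orbit of $\lambda$ has disappeared and only shorter weights have been created. Near the identity, $E$ is built from $\OO_P \otimes k_\lambda$. This gives the induction step.

Beyond the structure theory of reductive groups, the argument has two inputs. One is a count of monomials on an affine space. The other is Steinberg's classical description of the map $G \to T/W$~\cite{steinberg}. The proof is the same in all types and all characteristics.

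\sss
Several of the tools are borrowed. The role of the skyscraper sheaf comes from~\cite{fs}. Inductions that remove an extremal Weyl orbit occur in Bezrukavnikov's work on the nilpotent cone~\cite{bezrukavnikov}, in \v{S}penko--Van den Bergh~\cite{svdb}, and in the study of restriction to subgroups in~\cite[\S VIII.5]{fs}. Lemma~\ref{lem:filtration} is a case of the weight filtrations used by Halpern-Leistner~\cite{hl}, and the method of Lemma~\ref{lem:flag} is Kempf's~\cite{kempf}. The description of functions on the Grothendieck--Springer resolution in Lemma~\ref{lem:springer} is classical. The formal Proposition~\ref{prop:trace} and the use of Lang's theorem follow~\cite{adr}. We include proofs of all of these. Our contribution is the way they are combined in Section~\ref{sec:adjoint}, together with the removal of the proviso in Theorem~\ref{thm:main}\eqref{it:main-Frob}.

\subsection{Contents}

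Section~\ref{sec:preliminaries} fixes the categorical language. Section~\ref{sec:adjoint} carries out the induction on weights. In Section~\ref{sec:traces} we deduce Theorem~\ref{thm:generation} and then Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Sheaves on quotient stacks}

\sss
\label{sss:IndCoh}
Let an algebraic group $K$ act on a smooth affine $k$-scheme $X$. We write $\Coh(X/K)$ for the bounded derived $\infty$-category of finitely generated $K$-equivariant $\OO(X)$-modules, and $\IndCoh(X/K)$ for its Ind-completion. Thus $\Rep(K)=\IndCoh(\BB K)$. Since $X$ is smooth, the objects of $\Coh(X/K)$ are perfect complexes. Pullbacks, pushforwards and tensor products are derived.

The $\infty$-category $\IndCoh(X/K)$ has a t-structure compatible with filtered colimits. Its bounded below part is the bounded below derived $\infty$-category of all $K$-equivariant $\OO(X)$-modules; see~\cite[Lemmas~9.8 and~9.21]{zhu}.

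\sss
A full stable subcategory is \emph{thick} if it is closed under retracts. Let
\[
\sP(X/K) \subset \Coh(X/K)
\]
be the thick subcategory generated by the free sheaves $\OO_X \otimes V$, with $V$ a finite-dimensional $K$-module. Then $\Ind(\sP(X/K))$ is a full subcategory of $\IndCoh(X/K)$ closed under colimits, and its intersection with $\Coh(X/K)$ is $\sP(X/K)$.

\subsection{Free sheaves and modules}

We will use the Barr--Beck--Lurie theorem in the form~\cite[Proposition~5.29]{mnn}. Let $p^*$ be a symmetric monoidal functor between presentably symmetric monoidal stable $\infty$-categories. Suppose that it has a right adjoint $p_*$ which is conservative, preserves colimits and satisfies the projection formula. Then $p^*$ identifies with the free module functor for the commutative algebra $p_*(1)$.

\begin{Lem}
\label{lem:modules}
There is a $\Rep(K)$-linear equivalence $\Ind(\sP(X/K)) \simeq \Mod_{\OO(X)}(\Rep(K))$ under which $V \mapsto \OO_X \otimes V$ becomes the free module functor.
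\end{Lem}

\begin{proof}
The functor $p^* = \OO_X \otimes (-) : \Rep(K) \to \Ind(\sP(X/K))$ preserves compact objects, and its image generates the target. Hence $p_*$ preserves colimits and is conservative. The projection formula holds because $\Rep(K)$ is generated by dualizable objects. For $V \in \Coh(\BB K)$ we have $\Hom(\OO_X \otimes V,\OO_X) \simeq \Hom_K(V,\OO(X))$, so $p_*\OO_X$ is the object $\OO(X)$ of the heart of $\Rep(K)$. Its algebra structure is thus determined in the heart. It is the usual one, because the counit $\OO_X \otimes \OO(X) \to \OO_X$ is a map of algebras.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sheaves on the adjoint quotient near the identity}
\label{sec:adjoint}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Weights}

\sss
Let $G$ be a connected reductive group, $T \subset B$ a maximal torus and a Borel subgroup, and $W$ the Weyl group. The roots of $B$ are taken to be negative. We write $\mu \leq \lambda$ if $\lambda-\mu$ is a sum of positive roots. Fix a $W$-invariant, positive definite, $\Z$-valued symmetric form on $X^*(T)$. If $\mu < \lambda$ and $\mu$ is dominant, then
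\[
|\lambda|^2-|\mu|^2 = |\lambda-\mu|^2 + 2(\lambda-\mu,\mu) > 0.
\]
For dominant $\lambda$ this has the following consequence.
\begin{equation}
\label{eqn:shorter}
\parbox{0.8\textwidth}{If all weights of a $G$-module are $\leq \lambda$, then those outside $W\lambda$ are strictly shorter than $\lambda$.}
\end{equation}

For dominant $\lambda$, let $P_\lambda \supset B$ be the parabolic subgroup whose Levi factor has as roots those orthogonal to $\lambda$. The Weyl group of this Levi factor is the stabilizer of $\lambda$, and $\lambda$ extends to a character $k_\lambda$ of $P_\lambda$.

\sss
Let $Q$ be an algebraic subgroup of $G$ containing $T$, and let $F \in \Coh(Q/Q)$. We write $F_e \in \Coh(\BB Q)$ for the derived fiber of $F$ at the identity, and $\wt(F)$ for the finite set of weights of $T$ on the cohomology of $F_e$. If $Q=G$, this set is $W$-stable. A map $F \to F'$ is a \emph{$\lambda$-isomorphism} if $F_e \to F'_e$ is an isomorphism on the summands of weight $\lambda$, that is, if $\lambda$ is not a weight of its cone.

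We call $F$ \emph{negligible} if $F_e=0$. By Nakayama's lemma, $F$ then vanishes in a neighborhood of $e$. For a collection $\sS$ of objects of $\Coh(Q/Q)$, let $\langle \sS \rangle$ be the thick subcategory generated by $\sS$ \emph{and the negligible objects}. An exact functor $\Phi$ which preserves negligible objects sends $\langle \sS \rangle$ into $\langle \Phi(\sS) \rangle$.

\sss
The aim of this section is the following local form of Theorem~\ref{thm:generation}. Its proof is given in~\S\ref{ss:induction}.

\begin{Prop}
\label{prop:local}
If the order of $\pi_1(G)_{\mathrm{tors}}$ is invertible in $k$, then $\Coh(G/G) = \langle \sP(G/G) \rangle$.
\end{Prop}

\subsection{Parabolic restriction}

\sss
Let $P \supset B$ be a parabolic subgroup, with unipotent radical $U$ and Levi factor $L \supset T$. Consider the maps
\[
L/L \xleftarrow{\ q\ } P/P \xrightarrow{\ \pi\ } G/G.
\]
Let $\xi$ be a cocharacter of $T$ which is zero on the roots of $L$ and negative on those of $U$. The weights of $\xi$ grade every $P$-module, and we call them \emph{levels}. Since $\xi$ is central in $L$, the restriction of any $E \in \Coh(P/P)$ to $L/L$ splits according to level, as a finite sum $E|_L = \bigoplus_n E_n$.

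\begin{Lem}
\label{lem:filtration}
Every $E \in \Coh(P/P)$ has a finite increasing filtration whose $n$-th graded piece is $q^*E_n$.
\end{Lem}

\begin{proof}
The algebra $\OO(P) = \OO(L) \otimes \OO(U)$ has levels $\geq 0$, and its part of level $0$ is $\OO(L)$. Suppose that $E \neq 0$. Represent $E$ by a bounded complex $M$ of finitely generated equivariant modules, and let $m$ be the lowest level that occurs in its cohomology.

For $u \in U$ the operator $u-1$ lowers levels. So the subcomplexes $M_{<m} \subset M_{\leq m}$ are stable under $P$ and $\OO(L)$, and $U$ acts trivially on their quotient $N$. Thus $N$ is a nonzero object of $\Coh(L/L)$ of level $m$. By the choice of $m$, the map $M_{\leq m} \to N$ is a quasi-isomorphism. We obtain a map
\[
q^*N \simeq \OO(P) \otimes_{\OO(L)} M_{\leq m} \to M
\]
which is an isomorphism on cohomology in levels $\leq m$. The cohomology of its cone $E'$ has levels $>m$. So does that of $E'|_L$, as one sees using graded free resolutions over $\OO(P)$. Since $(q^*N)|_L=N$, it follows that $N=E_m$ and $E'|_L = \bigoplus_{n>m}E_n$, and that $E_n=0$ for $n<m$. In particular $E|_L=0$ only if $E=0$, and we conclude by induction on the number of nonzero $E_n$.
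\end{proof}

\subsection{Parabolic induction}

\sss
Let $\fg$ and $\fp$ be the Lie algebras of $G$ and $P$. Let $\coind : \Coh(\BB P) \to \Coh(\BB G)$ be the right adjoint of restriction. For a character $\lambda$ of $P$, with associated line bundle $\sL(\lambda) = G \times^P k_\lambda$ on the flag variety $G/P$, set
\[
I_i(\lambda) = \coind \bigl( k_\lambda \otimes \wedge^i(\fg/\fp)^* \bigr) = R\Gamma(G/P, \Omega^i \otimes \sL(\lambda)).
\]

\begin{Lem}
\label{lem:flag}
Let $\lambda$ be a character of $P$ which is dominant.
\begin{enumerate}
\item
\label{it:flag-bound}
The weights of $I_i(\lambda)$ are $\leq \lambda$.
\item
\label{it:flag-top}
If $P=P_\lambda$, then $\lambda$ is not a weight of $I_i(\lambda)$ for $i>0$, and the evaluation map $I_0(\lambda) \to k_\lambda$ is an isomorphism in weight $\lambda$.
\item
\label{it:flag-zero}
The complex $I_i(0)$ is concentrated in degree $i$.
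\end{enumerate}
\end{Lem}

\begin{proof}
Stratify $G/P$ by the orbits $C_w$ of the opposite Borel subgroup through the points $wP$. The translate $Y_w=wC_1$ of the open cell is an affine space. It has coordinates $x_\alpha$ of weight $-\alpha$, where $\alpha$ runs over the roots in the tangent space at $wP$, and $C_w \subset Y_w$ is defined by the vanishing of the $x_\alpha$ with $\alpha<0$. Let $c_w$ be the number of these. On $Y_w$ the bundle $\sL(\lambda)$ has a trivializing section of weight $w\lambda$.

As a complex of $T$-modules, $I_i(\lambda)$ is an iterated extension of the local cohomology complexes $R\Gamma_{C_w}(Y_w,\Omega^i \otimes \sL(\lambda))$. Such a complex is concentrated in degree $c_w$, where it has a basis of monomials
\[
\prod_\alpha x_\alpha^{n_\alpha}(dx_\alpha)^{\epsilon_\alpha}, \qquad
\epsilon_\alpha \in \{0,1\}, \quad \sum_\alpha \epsilon_\alpha=i, \quad
\begin{cases}
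n_\alpha \geq 0 & \text{if $\alpha>0$,}\\
n_\alpha \leq -1 & \text{if $\alpha<0$.}
\end{cases}
\]
This monomial has weight $w\lambda - \sum_\alpha (n_\alpha+\epsilon_\alpha)\alpha$, and each term of the sum is a nonnegative multiple of a positive root. The weight is therefore $\leq w\lambda \leq \lambda$, which proves~\eqref{it:flag-bound}. It equals $\lambda$ only if $w\lambda=\lambda$ and the monomial is $\prod_{\alpha<0} dx_\alpha/x_\alpha$, in which case $i=c_w$.

If $P=P_\lambda$, the condition $w\lambda=\lambda$ singles out the open cell, and the monomial is $1$. This proves~\eqref{it:flag-top}. Finally, $I_i(0)$ has no nonzero weight by~\eqref{it:flag-bound} and~\eqref{eqn:shorter}, and the weight $0$ occurs only in degree $c_w=i$. This proves~\eqref{it:flag-zero}.
\end{proof}

\sss
The map $\pi$ comes from the proper map $G \times^P P \to G$, so $\pi_*$ preserves coherence. Lemma~\ref{lem:flag} translates into the following properties of this functor.

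\begin{Lem}
\label{lem:induction}
Let $E \in \Coh(P/P)$.
\begin{enumerate}
\item
\label{it:ind-negligible}
If $E$ is negligible, so is $\pi_*E$.
\item
\label{it:ind-top}
Suppose that $P=P_\lambda$ and $\wt(E) \subset \{\lambda\}$. Then the weights of $\pi_*E$ are $\leq \lambda$. If $\pi^*F \to E$ is a $\lambda$-isomorphism, so is the adjoint map $F \to \pi_*E$.
\item
\label{it:ind-zero}
The fiber $(\pi_*\OO_P)_e$ is nonzero and concentrated in degree $0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The functor $\pi_*$ is pushforward along the embedding $P \hookrightarrow G$, followed by pushforward along a base change of $\BB P \to \BB G$. Hence
\[
(\pi_*E)_e \simeq \coind(E \otimes_{\OO(G)} k) \simeq \coind \bigl( E \otimes_{\OO(P)} (\OO(P) \otimes_{\OO(G)} k) \bigr),
\]
where $k$ is the residue field at $e$. As $P$ is regularly embedded in $G$, the cohomology of $\OO(P) \otimes_{\OO(G)} k$ in degree $-i$ is the skyscraper $\wedge^i(\fg/\fp)^*$ at $e$. Truncation therefore gives $(\pi_*E)_e$ a finite filtration with graded pieces
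\[
\coind \bigl( E_e \otimes \wedge^i(\fg/\fp)^* \bigr)[i], \qquad i \geq 0.
\]
The piece with $i=0$ is a quotient. The fiber at $e$ of the counit $\pi^*\pi_*E \to E$ is the projection to this quotient, followed by the evaluation map $\coind(E_e) \to E_e$.

Now~\eqref{it:ind-negligible} is clear, and~\eqref{it:ind-zero} follows from Lemma~\ref{lem:flag}\eqref{it:flag-zero} and the fact that $I_0(0) \neq 0$. In case~\eqref{it:ind-top}, $E_e$ is an iterated extension of shifts of $k_\lambda$. By Lemma~\ref{lem:flag}\eqref{it:flag-bound}--\eqref{it:flag-top}, the weights of $\pi_*E$ are $\leq\lambda$ and the counit is a $\lambda$-isomorphism. The last claim follows because the given map factors as $\pi^*F \to \pi^*\pi_*E \to E$.
\end{proof}

\subsection{Sheaves of weight zero}

In this subsection $P=B$, and the order of $\pi_1(G)_{\mathrm{tors}}$ is assumed to be invertible in $k$.

\sss
We recall Steinberg's results~\cite[Theorems~1.3, 1.5 and~6.1]{steinberg}. If $G$ is semisimple and simply connected, then $\OO(G)^G \simeq \OO(T)^W$ is a polynomial ring, and the resulting map $G \to T/W$ is smooth outside a closed subset of codimension at least $3$.

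\begin{Lem}
\label{lem:springer}
For some $m \geq 1$ there is a map $\OO_G^{\oplus m} \to \pi_*\OO_B$ in $\Coh(G/G)$ with negligible cone.
\end{Lem}

\begin{proof}
Let $\tG = G \times^B B = \{(g,x) \in G \times G/B \mid gx=x\}$. By Lemma~\ref{lem:induction}\eqref{it:ind-zero}, near $e$ the perfect complex $\pi_*\OO_B$ is a vector bundle. Its fiber is $A = \OO(\tG)/\fm_e\OO(\tG) \neq 0$, where $\fm_e \subset \OO(G)$ is the ideal of $e$. Through the invariant map $\tG \to T$, every function on $T$ defines an equivariant map $\OO_G \to \pi_*\OO_B$. So it is enough to show that $\OO(T) \to A$ is surjective, and then to lift a basis of $A$.

First let $G$ be semisimple and simply connected, and set $S = G \times_{T/W} T$. The map $T \to T/W$ is a finite surjection of smooth varieties, hence flat. Thus $S$ is finite and flat over $G$, hence Cohen--Macaulay. It is smooth over $T$ outside codimension $3$, so it is normal. The map $\tG \to S$ is proper. It is also birational: over a dense open set of regular semisimple elements, both sides are \'etale covers with fiber $W$, and the map is bijective. Therefore $\OO(\tG)=\OO(S)$. It follows that $A$ is the quotient of $\OO(T)$ by the ideal generated by the $W$-invariants vanishing at $e$. This quotient is supported at $e$.

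In general, let $G' \to G$ be the simply connected cover of the derived subgroup, and $T'$ the maximal torus of $G'$ over $T$. Both $\tG$ and $\tG'$ are the preimage of the diagonal of $G/B \times G/B$ under a smooth map $(g,x) \mapsto (gx,x)$. So $\tG'$ is the derived base change of $\tG$ along $G' \to G$, and the two groups have the same $A$. The kernel of $T' \to T$ has order $|\pi_1(G)_{\mathrm{tors}}|$, so this map is unramified. Hence $\OO(T)$ surjects onto every quotient of $\OO(T')$ supported at $e$, and in particular onto $A$.
\end{proof}

\sss
We deduce the case of weight zero of Proposition~\ref{prop:local}, in a sharper form.

\begin{Lem}
\label{lem:zero}
If $F \in \Coh(G/G)$ and $\wt(F) \subset \{0\}$, then $F \in \langle \OO_G \rangle$.
\end{Lem}

\begin{proof}
The restriction of $F$ to $T/T$ splits according to the characters of $T$. The summands for nontrivial characters are negligible, and the remaining one is a perfect complex on the affine scheme $T$ with trivial action. So $F|_T \in \langle \OO_T \rangle$. Lemma~\ref{lem:filtration}, with $\xi$ the sum of the positive coroots, gives $\pi^*F \in \langle \OO_B \rangle$. By Lemmas~\ref{lem:induction}\eqref{it:ind-negligible} and~\ref{lem:springer},
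\[
F \otimes \pi_*\OO_B \simeq \pi_*\pi^*F \in \langle \pi_*\OO_B \rangle \subset \langle \OO_G \rangle.
\]
Lemma~\ref{lem:springer} also gives a map $F^{\oplus m} \to F \otimes \pi_*\OO_B$ with negligible cone. Hence $F \in \langle \OO_G \rangle$.
\end{proof}

\subsection{The induction}
\label{ss:induction}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Set $\sD = \langle \sP(G/G) \rangle$ and let $F \in \Coh(G/G)$. If $\wt(F)$ is empty, then $F \in \sD$. Otherwise we argue by induction on the largest value of $|\mu|^2$ on $\wt(F)$, and then on the number of weights attaining it. Choose a dominant $\lambda \in \wt(F)$ of maximal length. Let $P=P_\lambda$, and define $\xi$ by $\langle \mu,\xi \rangle = (\mu,\lambda)$.

The coroot lattice of $L$ is a direct summand of that of $G$, so the kernel of $\pi_1(L) \to \pi_1(G)$ is torsion-free. Thus $\pi_1(L)_{\mathrm{tors}}$ embeds in $\pi_1(G)_{\mathrm{tors}}$, and Lemma~\ref{lem:zero} applies to $L$.

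Write $F|_L = \bigoplus_n F_n$, and filter $\pi^*F$ as in Lemma~\ref{lem:filtration}. Let $\pi^*F \to E$ be the quotient whose graded pieces are the $q^*F_n$ with $n \geq |\lambda|^2$. If $\mu \in \wt(F)$ satisfies $(\mu,\lambda) \geq |\lambda|^2$, then $|\mu-\lambda|^2 \leq 0$, so $\mu=\lambda$. Hence $\wt(F_n) \subset \{\lambda\}$ for these $n$, we have $\wt(E)=\{\lambda\}$, and $\pi^*F \to E$ is a $\lambda$-isomorphism. Lemma~\ref{lem:zero}, applied to the objects $F_n \otimes k_{-\lambda}$ on $L/L$, shows that $E \in \langle \OO_P \otimes k_\lambda \rangle$. By Lemma~\ref{lem:induction}\eqref{it:ind-negligible},
\begin{equation}
\label{eqn:leading}
\pi_*E \in \langle \pi_*(\OO_P \otimes k_\lambda) \rangle.
\end{equation}

Let $V = H^0(G/P,\sL(\lambda))$. By Lemma~\ref{lem:flag}, its weights are $\leq \lambda$, and evaluation gives a $\lambda$-isomorphism $\OO_P \otimes V \to \OO_P \otimes k_\lambda$. By Lemma~\ref{lem:induction}\eqref{it:ind-top}, the adjoint maps
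\[
a : F \to \pi_*E, \qquad b : \OO_G \otimes V \to \pi_*(\OO_P \otimes k_\lambda)
\]
are $\lambda$-isomorphisms whose targets have weights $\leq \lambda$. Their cones have no weight in $W\lambda$, since their sets of weights are $W$-stable. By~\eqref{eqn:shorter}, each weight of either cone is shorter than $\lambda$ or belongs to $\wt(F) \smallsetminus W\lambda$. By induction, both cones lie in $\sD$.

The map $b$ now shows that $\pi_*(\OO_P \otimes k_\lambda) \in \sD$. Then $\pi_*E \in \sD$ by~\eqref{eqn:leading}, and the map $a$ shows that $F \in \sD$.
\end{proof}

\begin{Rem}
One might hope to replace this section by cutting $G/B$ down to a reduced point one divisor at a time, using sections of line bundles restricted from $G/B$. This is impossible in general. It would express the class of a point as a product of divisor classes, and there is no such expression when the root system has a torsion prime, for instance in type $G_2$; see~\cite{demazure}.
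\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Categorical traces}
\label{sec:traces}
%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{From the identity to the whole group}

\sss
Let $\delta_H \in \Coh(H/H)$ be the skyscraper sheaf at $e$, with trivial action on its stalk.

\begin{Lem}
\label{lem:skyscraper}
If $H$ satisfies~\eqref{eqn:hyp}, then $\delta_H \in \sP(H/H)$.
\end{Lem}

\begin{proof}
Set $G=H^\circ$. Choose a finite-dimensional $G$-submodule $V \subset \fm_e$ which generates this ideal, and let $C = \OO_G \otimes \wedge^\bullet V$ be the Koszul complex. It lies in $\sP(G/G)$ and is acyclic away from $e$. So the functor $C \otimes (-)$ preserves $\sP(G/G)$ and kills negligible objects. By Proposition~\ref{prop:local}, $C \otimes \delta_G \in \sP(G/G)$. This complex has zero differential, so $\delta_G$ is a retract of it.

Now push forward along the finite map $G/G \to H/H$. A free sheaf $\OO_G \otimes V'$ goes to a direct summand of $\OO_H \otimes \coind_G^H(V')$. The sheaf $\delta_G$ goes to $\delta_H \otimes k[H/G]$, which contains $\delta_H$ as a direct summand because $|H/G|$ is invertible in $k$.
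\end{proof}

\sss
The skyscraper is the unit for convolution, which allows us to reach all other sheaves.

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Let $X$ denote $H$ with the $\varphi$-twisted action, and let $H$ act on itself by conjugation. The multiplication map $m : X \times H \to X$ is then equivariant. It suffices to show that every finitely generated equivariant $\OO(X)$-module $M$ lies in $\sP(X/H)$.

The functor $N \mapsto m_*(M \boxtimes N)$ is exact on equivariant modules. By~\S\ref{sss:IndCoh} it defines an exact functor $\Phi : \Coh(H/H) \to \IndCoh(X/H)$, and $\Phi(\delta_H)=M$. The equivariant isomorphism $X \times H \simeq X \times X$, $(x,h) \mapsto (x,xh)$, turns $m$ into the second projection. Hence
\[
\Phi(\OO_H \otimes V) \simeq \OO_X \otimes (M \otimes V),
\]
where on the right $M$ is viewed only as an $H$-module. This is a filtered union of free sheaves, so it lies in $\Ind(\sP(X/H))$. By Lemma~\ref{lem:skyscraper} the same is true of $M=\Phi(\delta_H)$. Since $M$ is coherent, it lies in $\sP(X/H)$.
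\end{proof}

\subsection{The trace of an endomorphism}

\sss
The next statement holds for any algebraic group $H$ and any endomorphism $\varphi$.

\begin{Prop}
\label{prop:trace}
There is an equivalence $\Tr(\Rep(H),\varphi) \simeq \Ind(\sP(H/_\varphi H))$ which takes $[-]_\varphi$ to pullback along $H/_\varphi H \to \BB H$.
\end{Prop}

\begin{proof}
The external product $\Rep(H) \otimes_k \Rep(H) \to \Rep(H \times H)$ is fully faithful by the K\"unneth formula. It is an equivalence because, $k$ being algebraically closed, every simple $(H \times H)$-module is an external product.

Let $H \times H$ act on $H$ by $(g,h) \cdot x = gxh^{-1}$. The quotient stack is $\BB H$, and pullback from $\BB(H \times H)$ is restriction to the diagonal. Every $H$-module is such a restriction, so Lemma~\ref{lem:modules} identifies the regular bimodule $\Rep(H)$ with $\Mod_{\OO(H)}(\Rep(H \times H))$. Formation of module categories commutes with base change~\cite[Theorem~4.8.4.6]{lurie-ha}. Therefore
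\[
\Tr(\Rep(H),\varphi) \simeq \Mod_{\OO(H)}(\Rep(H \times H)) \otimes_{\Rep(H \times H)} {}^\varphi\Rep(H) \simeq \Mod_{\OO(H)}(\Rep(H)),
\]
and $[-]_\varphi$ is the free module functor. In the last term $H$ acts on $\OO(H)$ through $(\varphi,\id) : H \to H \times H$. A second application of Lemma~\ref{lem:modules} finishes the proof.
\end{proof}

\sss
\label{sss:proof-id}
Proposition~\ref{prop:trace} and Theorem~\ref{thm:generation} show that
\[
\Tr(\Rep(H),\varphi) \simeq \IndCoh(H/_\varphi H)
\]
whenever $H$ satisfies~\eqref{eqn:hyp}, with $[-]_\varphi$ given by pullback. The case $\varphi=\id$ is Theorem~\ref{thm:main}\eqref{it:main-id}.

\subsection{The trace of Frobenius}

\sss
\label{sss:Lang}
Let $H$ be as in Theorem~\ref{thm:main}\eqref{it:main-Frob}, and let $p$ be the characteristic of $k$. By Lang's theorem~\cite{lang}, the map $g \mapsto \Frob(g)g^{-1}$ is \'etale and surjective. Hence $H/_\Frob H \simeq \BB H^\Frob$ over $\BB H$. Proposition~\ref{prop:trace} identifies the trace with the Ind-completion of the thick subcategory
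\[
\sD_H \subset \Coh(\BB H^\Frob)
\]
generated by the restrictions of $H$-modules, and it identifies $[-]_\Frob$ with restriction. If the simple $H^\Frob$-modules extend to $H$, then clearly $\sD_H = \Coh(\BB H^\Frob)$. This already gives the statement of~\cite{adr}. We finish by proving that equality always holds.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:main-Frob}]
Let $R$ be the unipotent radical of $H$, and set $G=H/R$. By Lang's theorem $H^\Frob \to G^\Frob$ is surjective. Its kernel is a normal $p$-subgroup, and so acts trivially on every simple $H^\Frob$-module. Inflation sends $\sD_G$ into $\sD_H$, so it suffices to treat the reductive group $G$.

Let $G^{\mathrm{sc}}$ be the simply connected cover of the derived subgroup of $G$, and $Z$ the maximal central torus. The kernel of the isogeny $G^{\mathrm{sc}} \times Z \to G$ is central and of multiplicative type. It is therefore the product of an infinitesimal group and an \'etale group $N$ of order prime to $p$, both defined over $k_\circ$. The group $G' = (G^{\mathrm{sc}} \times Z)/N$ satisfies~\eqref{eqn:hyp}, since its derived subgroup is $G^{\mathrm{sc}}/(N \cap G^{\mathrm{sc}})$. The isogeny $G' \to G$ has infinitesimal kernel, so it identifies $(G')^\Frob$ with $G^\Frob$.

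For large $r$ this kernel is killed by $\Frob^r$. For any $G'$-module $V$, the twist $(\Frob^r)^*V$ is then a $G$-module, and it has the same restriction to $G^\Frob$ as $V$. Hence $\sD_G \supset \sD_{G'}$. By Theorem~\ref{thm:generation} for $G'$ and $\varphi=\Frob$, the latter is all of $\Coh(\BB G^\Frob)$.
\end{proof}

\end{document}
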